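# The poset Ramsey number R(P, Qₙ) is n + o(n) for every poset P

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $R(P,Q_n)\le n+O_P(n\log\log n/\log n)$ for every finite poset $P$. This settles the conjecture of Axenovich and Winter that $R(P,Q_n)=n+o(n)$, which was open already for $P=Q_3$. Together with their lower bound, it determines $R(P,Q_n)-n$ up to a factor $O(\log\log n)$ for every $P$ for which this difference is unbounded. The proof rests on a new bound for the number of chains in a set family with no induced $Q_m$.

## 1. Introduction

Let $Q_n$ be the poset of all subsets of an $n$-set, ordered by inclusion. All copies of posets in this paper are *induced*. The poset Ramsey number $R(P,Q)$ is the least $N$ such that every blue/red colouring of $Q_N$ contains a blue copy of $P$ or a red copy of $Q$.

### Previous results

Axenovich and Walzer [1] proved
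$$n+h(P)-1\le R(P,Q_n)\le h(P)\,n+\dim_2(P),$$
where $h(P)$ is the height of $P$ and $\dim_2(P)$ is the least $m$ such that $Q_m$ contains $P$.

Axenovich and Winter [2] found a dichotomy. If $P$ contains neither of the three-element posets $V$ and $\Lambda$, then $R(P,Q_n)=n+O_P(1)$. Otherwise, for large $n$,
$$R(P,Q_n)\ge n+\frac{n}{15\log_2 n}.\tag{1}$$
They conjectured that $R(P,Q_n)=n+o(n)$ for every fixed $P$ (see [9, Conjecture 21]).

Upper bounds $n+O(n/\log n)$ were known for some special posets:

* $Q_2$, by Grósz, Methuku and Tompkins [6];
* complete multipartite posets and subdivided diamonds, by Winter [8, 9];
* the N-shaped poset, by Axenovich and Winter [3].

In general the leading term was unknown. For $Q_3$ the best bound was $R(Q_3,Q_n)\le\frac{37}{16}n+\frac{39}{16}$, due to Lu and Thompson [7]. For large $m\le n$ it was $R(Q_m,Q_n)\le (m-(1-o(1))\log_2m)\,n$, due to Axenovich and Winter [4].

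### New results

**Theorem 1.** There are absolute constants $c,K,n_0>0$ such that, for $n\ge n_0$ and $2\le m\le c\sqrt{\ln n}$,
$$R(Q_m,Q_n)\le n+K\,m\,(m+\ln\ln n)\,\frac{n}{\ln n}.$$

In particular, $R(Q_m,Q_n)=(1+o(1))n$ whenever $m=o(\sqrt{\log n})$. Every finite poset embeds in some $Q_m$, so the conjecture follows. Moreover, (1) is nearly sharp for every poset to which it applies.

**Corollary 2.** Every fixed poset $P$ satisfies $R(P,Q_n)=n+o(n)$. If $P$ contains $V$ or $\Lambda$, then for large $n$,
$$\frac{n}{15\log_2 n}\le R(P,Q_n)-n\le O_P\!\left(\frac{n\log\log n}{\log n}\right).$$

Theorem 1 follows from a statement with no colouring in it. A *$T$-step chain* in a family $\mathcal F$ is a sequence $Z_0\subseteq Z_1\subseteq\dots\subseteq Z_T$ of members of $\mathcal F$. The full lattice $2^{[N]}$ has $(T+2)^N$ of them.

**Theorem 3.** There are absolute constants $K_0,N_0$ with the following property. Let $N\ge N_0$, $2\le m\le\sqrt{\ln N}$ and $1\le T\le N^{1/(50m)}$. If $\mathcal F\subseteq2^{[N]}$ contains no copy of $Q_m$, then the number of $T$-step chains in $\mathcal F$ is at most
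$$\exp\big((4\ln\ln N+K_0m)N\big).$$

### The idea

Consider first a family with no copy of the ladder $[2]\times[M]$. For members $U\subseteq W$ and $x\in W\setminus U$, let the rank of $x$ be the length of the longest ladder that has top rung $(U,W)$ and has $x$ in every set of its upper rail. A chain then assigns a rank to each element it adds.

Two chains $Z,Z'$ with the same ends, sizes and ranks must coincide. Otherwise, let $a$ be the first index where they differ, let $t>a$ be the first index with $Z'_a\subseteq Z_t$, and take $x\in Z'_a\setminus Z_{t-1}$. Any ladder for $x$ ending in $(Z_{a-1},Z_a')$ extends by the rung $(Z_{t-1},Z_t)$. So $x$ has larger rank in $Z$ than in $Z'$, a contradiction.

A ladder needs one distinguished element $x$, whereas $Q_m$ needs $m$ of them, varying independently. We therefore build $Q_m$ one level at a time and define ranks through robust supplies of partial cubes, called *kits*. An entropy argument shows that if a chain has too many continuations with the same ranks, then some rank can be raised.

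The reduction to counting chains comes from [6]. The rank labelling is in the spirit of the standard proofs of the theorems of Mirsky and Erdős–Szekeres. The extremal choice in Section 5 is an entropy variant of passing to a spread subfamily, as in [10]. Conditionally independent resampling is familiar from entropy proofs of Sidorenko-type inequalities. The proofs of Theorems 1 and 3 are self-contained.

## 2. Theorem 3 implies Theorem 1

The following is a form of the chain lemma of [6]; see also [2].

**Lemma 4.** If a colouring of $Q_{n+k}$ has no red copy of $Q_n$, then it has at least $T^k$ blue $T$-step chains, for every $T\ge1$.

*Proof.* Split the ground set as $X\cup Y$ with $|X|=n$ and $|Y|=k$. Fix $f:Y\to[T]$, and put $Y_t=\{y:f(y)\le t\}$ for $0\le t\le T$.

For $S\subseteq X$, let $h(S)$ be the largest $h\in\{0,\dots,T+1\}$ for which there are $S_0\subseteq\dots\subseteq S_{h-1}\subseteq S$ with every $S_t\cup Y_t$ blue. The function $h$ is monotone.

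If $h(X)\le T$, then every set $S\cup Y_{h(S)}$ is red by maximality, and these sets form a copy of $Q_n$. Hence $h(X)=T+1$, and there is a blue chain with $Z_t\cap Y=Y_t$ for all $t$. Different maps $f$ give different chains. ∎

*Proof of Theorem 1.* Put $k=\lfloor Km(m+\ln\ln n)n/\ln n\rfloor$, $N=n+k$ and $T=\lfloor N^{1/(50m)}\rfloor$. Choose $K$ large in terms of $K_0$, then $c\le1$ small, and then $n_0$ large. We then have $k\le n$ and $\ln T\ge(\ln n)/(100m)$, so
$$k\ln T\ge\frac K{200}(m+\ln\ln n)\,n>(4\ln\ln N+K_0m)N .$$
If a colouring of $Q_N$ has no red $Q_n$, then Lemma 4 and Theorem 3 show that it has a blue $Q_m$. ∎

## 3. Kits and ranks

From now on, fix $N,m,T,\mathcal F$ as in Theorem 3.

### Parameters

Set
$$\lambda=64m^2,\qquad \eta=\frac1{\lambda(m+1)\ln N},\qquad \theta=\Big(\frac{\eta}{10^m}\Big)^4,\qquad \kappa=\ln\frac e\theta,$$
$$\delta=N^{-1/(20m)},\qquad \Delta=3\delta N\ln N,\qquad s_j=\theta^{-1/4}\delta^{-6j}.$$
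Then $\kappa=4\ln\ln N+O(m)$, and
$$\theta^{1/4}\le\frac1{100\,m^2\,2^m},\qquad 2m^2\,3^m\,\theta^{1/4}\le\eta .\tag{2}$$
If $N_0$ is large enough, we also have
$$\frac2N\le\delta\le\frac12,\qquad s_{m+1}\le\delta^2N,\qquad T\big(\Delta T+\lambda2^m+\ln(N+1)\big)\le N.\tag{3}$$
Indeed, uniformly for $2\le m\le\sqrt{\ln N}$, we have $\delta^{-(6m+8)}\le N^{1/2}$, $\theta^{-1/4}=N^{o(1)}$ and $\Delta T^2\le3N^{1-1/(100m)}\ln N=o(N)$.

### Entropy

All random variables take finitely many values. Entropy $H$ and mutual information $I$ use natural logarithms. Besides the chain rule and data processing, we use three standard facts.

* **(E1)** A random set $\Gamma\subseteq[N]$ has $H(\Gamma)\le\mathbb E|\Gamma|\ln N+1$. This is Gibbs' inequality for the weights $N^{-|\Gamma|}$, whose sum is at most $e$.
* **(E2)** The indicator of an event of probability $p$ has entropy at most $p\ln(e/p)$.
* **(E3)** If $\Pr(F)=p>0$ and $\Pr(E\mid F)=q>0$, then $I(1_F;1_E)\ge pq\ln\dfrac{q}{e\Pr(E)}$.

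For (E3), write $u=\Pr(E)$. The mutual information is at least $p\big(q\ln\frac qu+(1-q)\ln\frac{1-q}{1-u}\big)$, and the second summand in the bracket is at least $-q$.

### Definitions

A *step* is a pair $\sigma=(U,W)$ of members of $\mathcal F$ with $U\subseteq W$. Its *increment* is $D(\sigma)=W\setminus U$.

For $0\le j\le m+1$, a *partial cube with $j$ levels* consists of *witnesses* $x_1,\dots,x_m\in[N]$ and an inclusion-preserving map
$$\phi:\{S\subseteq[m]:|S|<j\}\to\mathcal F$$
such that $x_i\in\phi(S)$ if and only if $i\in S$. For $j=0$ this is just a tuple of witnesses. For $j=m+1$ it is a copy of $Q_m$, because $i\in S\setminus S'$ gives $x_i\in\phi(S)\setminus\phi(S')$.

A *frame* on a set $D$ is a tuple $b=(b_S)_{S\subseteq[m]}$ of subsets of $D$. Its size is $\|b\|=\sum_S|b_S|$, and its *$i$-face* is $b^{-i}=(b_S)_{S\not\ni i}$. Unions of frames are taken coordinatewise.

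A partial cube with $j$ levels *fits* $(U,b)$ if, for every $S\subseteq[m]$,

* $x_i\in b_S$ for all $i\in S$, and
* $\phi(S')\subseteq U\cup b_S$ for all $S'\subseteq S$ with $|S'|<j$.

Thus $b_S$ records what a future set in position $S$ has to contain, apart from $U$. Enlarging the frame preserves fitting.

**Definition.** A *$j$-kit* for a step $\sigma=(U,W)$ consists of a set $C\subseteq D(\sigma)$, called its *core*, and a random frame $B$ on $D(\sigma)$, with the following two properties.

* **(K1)** $\mathbb E\|B\|\le\eta|C|$.
* **(K2)** Let $X\subseteq C$ with $|X|\ge s_j$. For each $x\in X$ and $i\in[m]$, let $\mathcal E_{x,i}$ be any set of $i$-faces with
$$\Pr(B^{-i}\in\mathcal E_{x,i})\le\frac1{4m}.$$
Then there are a frame $b$ in the support of $B$ and a partial cube with $j$ levels that fits $(U,b)$, such that $x_i\in X$ and $b^{-i}\notin\mathcal E_{x_i,i}$ for all $i$.

**Lemma 5.** Every step $\sigma$ has a $0$-kit with core $D(\sigma)$.

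*Proof.* Let $\Gamma_1,\dots,\Gamma_m$ be independent random subsets of $D(\sigma)$, each containing every element independently with probability $\rho=\eta/(m2^m)$. Put $B_S=\bigcup_{i\in S}\Gamma_i$. Then (K1) holds.

Given $X$ and $\mathcal E_{x,i}$ as in (K2), let $X_i=\{x\in X:B^{-i}\notin\mathcal E_{x,i}\}$. By Markov's inequality, $\Pr(|X_i|<|X|/2)\le1/(2m)$. Since $\Gamma_i$ is independent of $X_i$,
$$\Pr(\Gamma_i\cap X_i=\varnothing)\le\frac1{2m}+e^{-\rho s_0/2}=\frac1{2m}+e^{-5^m/(2m)}<\frac1m .$$
So in some outcome we can choose $x_i\in\Gamma_i\cap X_i$ for every $i$. These witnesses satisfy (K2). ∎

### Ranks

For every step $\sigma$, fix the following collections of kits.

* $\mathcal K_0(\sigma)$ consists of the kit from Lemma 5.
* For $1\le j\le m$, $\mathcal K_j(\sigma)$ is a largest collection of $j$-kits for $\sigma$ whose cores are pairwise disjoint and each have size at least $\delta^2N$. It may be empty.

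Each collection has at most $\delta^{-2}$ members. The *rank* of $x\in D(\sigma)$ in $\sigma$ is the largest $j\le m$ such that $x$ lies in the core of a kit in $\mathcal K_j(\sigma)$.

**Observation 6.** Let $0\le j\le m$. A set of at least $\delta^2N$ elements, all of rank $j$ in $\sigma$, is not the core of a $(j+1)$-kit for $\sigma$.

*Proof.* For $j<m$, such a kit could be added to $\mathcal K_{j+1}(\sigma)$. For $j=m$, apply (K2) to the whole core with all $\mathcal E_{x,i}$ empty, which is allowed by (3). This gives a copy of $Q_m$ in $\mathcal F$. ∎

Finally, let $B(\sigma)$ be the union of independent samples of the frames of all kits in $\mathcal K_0(\sigma),\dots,\mathcal K_m(\sigma)$. By (K1) and the disjointness of the cores in each collection,
$$\mathbb E\|B(\sigma)\|\le(m+1)\,\eta\,|D(\sigma)|.\tag{4}$$

## 4. Raising the rank

Let $L\in\mathcal F$. Let $\mathcal G$ be a nonempty family of sets $A$, each disjoint from $L$ and satisfying $L\cup A\in\mathcal F$. The *experiment on $\mathcal G$* is as follows. Choose $A\in\mathcal G$ uniformly, and then sample $B=B((L,L\cup A))$ by sampling its constituent kit frames. We write $p_x=\Pr(x\in A)$. Note that $B_S\subseteq A$ always holds.

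**Lemma 7.** Let $\sigma=(U,W)$ be a step with $L\subseteq U$ and $\bigcup\mathcal G\subseteq W$. Put $D=D(\sigma)$ and $\mu=\sum_{x\in D}p_x$. Let $0\le j\le m$ and $\delta^3\le p\le\theta$. Suppose that $C\subseteq D$ has $|C|\ge\mu p^{-3/4}$, and that every $x\in C$ satisfies:

* **(a)** $p\le p_x\le\theta$;
* **(b)** $\lambda\, I(1_{x\in A};B)\le p_x\ln(e/p_x)$;
* **(c)** $x$ has rank $j$ in $(L,L\cup A)$ for every $A\in\mathcal G$ containing $x$.

Then $C$ is the core of a $(j+1)$-kit for $\sigma$.

*Proof.* **Step 1: the new frame.** Extend the experiment on $\mathcal G$. Independently for each $S\subseteq[m]$, draw $G_S$ from the conditional distribution of $A$ given the observed value of $B_S$. Then:

* each $G_S$ is uniform on $\mathcal G$;
* $B_S\subseteq G_S$;
* the tuple $(G_S)_S$ is conditionally independent of $A$ given $B$.

Define a frame $B'$ on $D$ by
$$B'_S=D\cap\bigcup_{S'\subseteq S}G_{S'}.$$
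Its $i$-face is determined by $(G_S)_{S\not\ni i}$. Also $\mathbb E\|B'\|\le\sum_S2^{|S|}\mu=3^m\mu$.

Let $\widehat B$ be the union of $r=\lceil m^2p^{-1/2}\rceil$ independent copies $B'_{(1)},\dots,B'_{(r)}$ of $B'$. By (2),
$$\mathbb E\|\widehat B\|\le2m^2\,3^m\,p^{-1/2}\mu\le2m^2\,3^m\,p^{1/4}|C|\le\eta|C|.$$
So $(C,\widehat B)$ satisfies (K1).

To verify (K2), fix $X\subseteq C$ with $|X|\ge s_{j+1}$, and fix sets $\mathcal E_{x,i}$ with $\Pr(\widehat B^{-i}\in\mathcal E_{x,i})\le1/(4m)$.

**Step 2: bad events for one copy.** For $x\in X$ and $i\in[m]$, let $F$ be the indicator of $\widehat B^{-i}\in\mathcal E_{x,i}$, and put
$$g_{x,i}(b)=\mathbb E\big[F\mid B'_{(1)}=b\big].$$
This depends only on $b^{-i}$.

By symmetry, $g_{x,i}(B'_{(k)})=\mathbb E[F\mid B'_{(k)}]$ for each $k$. These $r$ variables are independent, and each has covariance $v:=\operatorname{Var}g_{x,i}(B')$ with $F$. Therefore
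$$0\le\operatorname{Var}\Big(F-\sum_kg_{x,i}(B'_{(k)})\Big)=\operatorname{Var}F-rv,$$
which gives $v\le1/(4mr)$. Since $\mathbb E\,g_{x,i}(B')\le1/(4m)$, Chebyshev's inequality yields
$$\Pr\big(g_{x,i}(B')\ge1/m\big)\le\frac m{2r}.$$

In the extended experiment of Step 1, let $E_{x,i}$ be the event that
$$g_{x,i}(B')\ge1/m\qquad\text{or}\qquad x\in G_S\ \text{ for some }S\not\ni i .$$
This event is determined by $(G_S)_{S\not\ni i}$. Put $E_x=\bigcup_iE_{x,i}$. By (a) and (2),
$$\Pr(E_x)\le\frac{m^2}{2r}+2^mp_x\le\sqrt{p_x}.\tag{5}$$

**Step 3: the bad events stay unlikely given $x\in A$.** We claim that
$$q:=\Pr(E_x\mid x\in A)\le\frac1{8m^2}.\tag{6}$$
Suppose not. Then $q\ge e\,p_x^{1/4}$ by (2). Data processing, (E3) and (5) give
$$I(1_{x\in A};B)\ge p_x\,q\ln\frac{q}{e\sqrt{p_x}}>\frac{p_x}{32m^2}\ln\frac1{p_x}\ge\frac{p_x}{\lambda}\ln\frac e{p_x},$$
contrary to (b). This proves (6).

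Define the random set
$$X_A=\Big\{x\in X\cap A:\ \Pr(E_x\mid A)\le\frac1{4m^2}\Big\}.$$
By (6) and Markov's inequality, $\Pr(x\in X_A)\ge p_x/2$ for each $x\in X$. Hence some $A^\circ\in\mathcal G$ has
$$|X_{A^\circ}|\ge\tfrac12\,p\,|X|\ge\tfrac12\,\delta^3s_{j+1}\ge\delta^{-2}s_j .$$

By (c), the cores of the kits in $\mathcal K_j((L,L\cup A^\circ))$ cover $X_{A^\circ}$. There are at most $\delta^{-2}$ of these kits, so the core of one of them contains a set $X^\circ\subseteq X_{A^\circ}$ with $|X^\circ|\ge s_j$. Let $B^\circ$ be the frame of this kit. Given $A=A^\circ$, it is one of the independent frames whose union is $B$.

**Step 4: using the old kit.** For $x\in X^\circ$ and $b$ in the support of $B^\circ$, put
$$f_{x,i}(b)=\Pr\big(E_{x,i}\mid A=A^\circ,\ B^\circ=b\big).$$
This depends only on $b^{-i}$. Indeed, the other kit frames are independent of $B^\circ$ given $A=A^\circ$, and the sets $(G_S)_{S\not\ni i}$ are drawn using only $B^{-i}$.

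Let $\mathcal E^\circ_{x,i}$ be the set of $i$-faces on which $f_{x,i}\ge1/m$. Since $x\in X_{A^\circ}$, Markov's inequality shows that the $i$-face of $B^\circ$ lies in $\mathcal E^\circ_{x,i}$ with probability at most $1/(4m)$.

Now apply (K2) for the old kit. It gives a frame $b^\circ$ in the support of $B^\circ$ and a partial cube $(x_1,\dots,x_m;\phi)$ with $j$ levels that fits $(L,b^\circ)$, where $x_i\in X^\circ$ and $f_{x_i,i}(b^\circ)<1/m$ for all $i$.

By the union bound, there is an outcome of positive probability in which $A=A^\circ$, $B^\circ=b^\circ$, and none of the events $E_{x_i,i}$ occurs. Fix the sets $G_S$ from this outcome, and let $b'$ be the resulting value of $B'$. We have
$$b^\circ_S\subseteq G_S,\qquad x_i\notin G_S\ \text{ if }i\notin S,\qquad g_{x_i,i}(b')<1/m.\tag{7}$$

**Step 5: adding a level.** For $|S|=j$, define $\phi(S)=L\cup G_S\in\mathcal F$. We check that this gives a partial cube with $j+1$ levels.

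* If $S'\subsetneq S$, then $\phi(S')\subseteq L\cup b^\circ_S\subseteq\phi(S)$.
* If $i\in S$, then $x_i\in b^\circ_S\subseteq\phi(S)$.
* If $i\notin S$, then $x_i\notin G_S$ by (7). Also $x_i\notin L$, because $x_i\in D$ and $L\subseteq U$.

This partial cube fits $(U,b')$. Indeed, let $S\subseteq[m]$ be arbitrary. If $i\in S$, then $x_i\in G_S\cap D\subseteq b'_S$. If $S'\subseteq S$ and $|S'|\le j$, then, since $G_{S'}\subseteq W$,
$$\phi(S')\subseteq L\cup G_{S'}\subseteq U\cup(G_{S'}\cap D)\subseteq U\cup b'_S .$$

Finally, condition on $B'_{(1)}=b'$. By (7), each of the $m$ events $\widehat B^{-i}\in\mathcal E_{x_i,i}$ has conditional probability less than $1/m$. So some frame $\widehat b$ in the support of $\widehat B$ contains $b'$ and avoids all of them. Our partial cube fits $(U,\widehat b)$, which proves (K2). ∎

## 5. Proof of Theorem 3

The *type* of a chain $Z_0\subseteq\dots\subseteq Z_T$ in $\mathcal F$ consists of:

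* the sets $Z_0$ and $Z_T$;
* the sizes $d_t=|Z_t\setminus Z_{t-1}|$ for $t\in[T]$;
* for each $x\in Z_T\setminus Z_0$, its rank $\ell(x)$ in the step $(Z_{t-1},Z_t)$ that adds it.

The type does not record which step adds $x$. There are at most $(m+3)^N(N+1)^T$ types.

**Lemma 8.** Fix a type, an index $a\in[T]$ and a set $L$. Let $\mathcal A$ be the family of all increments $Z_a\setminus L$ of chains of this type with $Z_{a-1}=L$. Then
$$|\mathcal A|\le\exp\big((\kappa+1)d_a+\lambda2^m+\Delta T\big).$$

*Proof.* Assume that $\mathcal A$ is nonempty. For each $A\in\mathcal A$, fix a chain $Z^A$ of the given type with $Z^A_{a-1}=L$ and $Z^A_a=L\cup A$.

For nonempty $\mathcal G\subseteq\mathcal A$, let $t(\mathcal G)$ be the least $t\ge a$ such that
$$A'\subseteq Z^A_t\quad\text{for all }A,A'\in\mathcal G.$$
It exists and is at most $T$, because all these chains have the same last set. Define
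$$\Phi(\mathcal G)=\ln|\mathcal G|-\lambda\, I(A;B)+\kappa\,\Big|\bigcap\mathcal G\Big|-\Delta\,t(\mathcal G),$$
where $(A,B)$ comes from the experiment on $\mathcal G$. Fix $\mathcal G$ maximising $\Phi$. We will show that $|\mathcal G|=1$.

**Step 1: consequences of maximality.** Let $\xi$ be any function of $A$. It partitions $\mathcal G$; let $\mathcal G_\xi$ denote the part containing $A$. By the chain rule,
$$\ln|\mathcal G|=H(\xi)+\mathbb E\ln|\mathcal G_\xi|,\qquad I(A;B)=I(\xi;B)+I(A;B\mid\xi).$$
Conditioned on $\xi$, the pair $(A,B)$ is distributed as in the experiment on $\mathcal G_\xi$. So the inequality $\mathbb E\,\Phi(\mathcal G_\xi)\le\Phi(\mathcal G)$ reads
$$H(\xi)\ge\lambda\, I(\xi;B)+\kappa\,\mathbb E\Big[\Big|\bigcap\mathcal G_\xi\Big|-\Big|\bigcap\mathcal G\Big|\Big]+\Delta\,\mathbb E\big[t(\mathcal G)-t(\mathcal G_\xi)\big].\tag{8}$$
All three terms on the right are nonnegative.

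Take $\xi=1_{x\in A}$, where $0<p_x<1$. When $x\in A$, the intersection gains the element $x$. So (8) and (E2) give
$$p_x\ln(e/p_x)\ge\lambda\, I(1_{x\in A};B)+\kappa\, p_x.$$
Consequently,
$$p_x\le\theta\quad\text{and}\quad\lambda\, I(1_{x\in A};B)\le p_x\ln(e/p_x)\qquad\text{whenever }0<p_x<1.\tag{9}$$

**Step 2: finding a later step.** Suppose that $|\mathcal G|\ge2$. Then $t:=t(\mathcal G)>a$. For $A\in\mathcal G$, put $D^A=Z^A_t\setminus Z^A_{t-1}$. This set is disjoint from $A$. We claim that some $A^*\in\mathcal G$ satisfies
$$\mu:=\sum_{x\in D^{A^*}}p_x>\delta^2N.\tag{10}$$

Suppose not. Let $J=\{x:p_x<\delta\}$ and
$$\xi=\big(A\cap J,\ D^A\setminus J\big).$$
We have $\mathbb E|A\cap J|\le\delta N$. Since (10) fails, $|D^A\setminus J|\le\delta N$ for every $A$. By (E1) and (3),
$$H(\xi)\le2\delta N\ln N+2<\Delta.$$

Let $A$ and $A'$ have the same value of $\xi$. Then $A'\cap J=A\cap J$ is disjoint from $D^A$, and $D^A\setminus J=D^{A'}\setminus J$ is disjoint from $A'$. Hence $A'\cap D^A=\varnothing$, and so $A'\subseteq Z^A_{t-1}$.

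Thus every part satisfies $t(\mathcal G_\xi)\le t-1$, and (8) gives $H(\xi)\ge\Delta$. This contradiction proves (10).

**Step 3: raising a rank.** Let $\sigma=(U,W)=(Z^{A^*}_{t-1},Z^{A^*}_t)$ and $D=D^{A^*}$. Then $L\subseteq U$ and $\bigcup\mathcal G\subseteq W$. Since $D$ is disjoint from $A^*$, statement (9) applies to every $x\in D$ with $p_x>0$.

Choose $j\in\{0,\dots,m\}$ such that the elements with $\ell(x)=j$ contribute at least $\mu/(m+1)$ to the sum in (10). For $0<p\le\theta$, put
$$C(p)=\{x\in D:\ \ell(x)=j,\ p_x\ge p\}.$$
By (9) and (2),
$$\int_0^\theta|C(p)|\,dp\ge\frac\mu{m+1}>4\theta^{1/4}\mu=\int_0^\theta\mu\,p^{-3/4}\,dp .$$
So for some $p\in(0,\theta]$, the set $C=C(p)$ has $|C|\ge\mu p^{-3/4}$. By (10), $|C|\ge\delta^2N$. Since $|C|\le N$, we also get $p\ge\delta^{8/3}\ge\delta^3$.

Conditions (a) and (b) of Lemma 7 hold by (9). Condition (c) holds because every chain $Z^A$ has the fixed type. Hence $C$ is the core of a $(j+1)$-kit for $\sigma$.

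But $Z^{A^*}$ also has the fixed type, so every element of $C$ has rank $j$ in $\sigma$. This contradicts Observation 6. Therefore $|\mathcal G|=1$.

**Step 4: the bound.** Since $\mathcal G$ is a singleton, $\Phi(\mathcal A)\le\Phi(\mathcal G)\le\kappa d_a$. In the experiment on $\mathcal A$, (E1) and (4) give
$$\lambda\, I(A;B)\le\lambda\sum_SH(B_S)\le\lambda\big((m+1)\eta\,d_a\ln N+2^m\big)=d_a+\lambda2^m.\tag{11}$$
Hence
$$\ln|\mathcal A|\le\Phi(\mathcal A)+\lambda\, I(A;B)+\Delta T\le(\kappa+1)d_a+\lambda2^m+\Delta T.\qquad∎$$

To finish the proof of Theorem 3, first choose a type, which fixes $Z_0$. Then choose $Z_1,\dots,Z_T$ in turn. By Lemma 8, the inequality $\sum_ad_a\le N$ and (3), the number of chains is at most
$$(m+3)^N(N+1)^T\exp\big((\kappa+1)N+T(\lambda2^m+\Delta T)\big)\le\exp\big((\kappa+2+\ln(m+3))N\big).$$
Since $\kappa=4\ln\ln N+O(m)$, Theorem 3 follows. ∎

## 6. Concluding remarks

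**More colours.** Fix posets $P_1,\dots,P_r$. Choose $m$ such that every $r$-colouring of $Q_m$ contains a copy of $P_i$ in colour $i$ for some $i$. Merging the first $r$ colours and applying Theorem 1 gives
$$R(P_1,\dots,P_r,Q_n)=n+O(n\log\log n/\log n).$$

**What remains open.** We have not removed the factor $\log\log n$. It arises only from (11), where each element of a frame costs $\ln N$ in entropy. This forces $\theta$ to be a negative power of $\ln N$. Winter [9, Conjecture 22] conjectured that some fixed $P$ has $R(P,Q_n)-n=\omega(n/\log n)$. Corollary 2 does not decide this, but it shows that any such excess is at most a factor $O(\log\log n)$.

Our method does not address the diagonal problem. There the best known bounds are $\widetilde\Omega(n^{3/2})\le R(Q_n,Q_n)\le n^2-(1-o(1))n\log_2n$, from [5] and [4] respectively.
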